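\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathbf I}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[The Hitchin--Kobayashi correspondence for coherent systems]
{A Short Proof of the Hitchin--Kobayashi Correspondence for Coherent Systems on Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

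\begin{document}

\begin{abstract}
A coherent system $(\E,V)$ on a compact Riemann surface is a holomorphic bundle with a chosen vector space of holomorphic sections. Bradlow and Garc\'ia-Prada proved that an $\alpha$-stable coherent system carries a unique solution of the orthonormal vortex equations. We give a short proof of their theorem. We perturb the equations by a term linear in the metric, with a sign that bounds the curvature automatically. Limits are then supplied by Montel's theorem, and one Chern--Weil inequality shows that they do not degenerate. The proof uses no filtrations, no induction on the rank, and neither Uhlenbeck's compactness theorem nor weakly holomorphic subbundles.
\end{abstract}

\maketitle

\section{Introduction}

A Hitchin--Kobayashi correspondence says that a holomorphic object is stable, or a sum of stable objects of equal slope, exactly when it carries a special metric. The prototype is the theorem of Narasimhan and Seshadri \cite{NS}, in the form given to it by Donaldson \cite{Do}. This paper concerns the correspondence for \emph{coherent systems} on a compact Riemann surface $X$, that is, for pairs $(\E,V)$ with $\E$ a holomorphic bundle and $V$ a subspace of $H^0(X,\E)$.

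Stability for such pairs depends on a real parameter $\alpha$. It was introduced, and moduli spaces were constructed, in \cite{LeP}, \cite{RV} and \cite{KN}. The matching equations are the \emph{orthonormal vortex equations} of Bradlow, Daskalopoulos, Garc\'ia-Prada and Wentworth \cite{BDGW}. Their unknowns are a Hermitian metric $H$ on $\E$ and a basis $\phi_1,\dots,\phi_k$ of $V$, and they read
\begin{equation}\label{ove}
i\Lambda F_H+\sum_{j=1}^k\phi_j\otimes\phi_j^*=\tau\I,
\qquad (\phi_j,\phi_l)_H=\alpha\,\delta_{jl},
\end{equation}
where $(\ ,\ )_H$ is the $L^2$ inner product. The easier half of the correspondence, which we shall not need, is the following.

\begin{thmA}[\cite{BDGW}]
A coherent system on which \eqref{ove} has a solution is a direct sum of $\alpha$-stable coherent systems.
\end{thmA}

Our subject is the harder half, due to Bradlow and Garc\'ia-Prada.

\begin{thmB}[\cite{BG}]
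Let $\alpha>0$, let $(\E,V)$ be an $\alpha$-stable coherent system, and put $\tau=(\deg\E+\alpha\dim V)/\rank\E$. Then \eqref{ove} has a smooth solution. It is unique up to the symmetries of the equations, namely unitary changes of the basis and the rescalings $(H,\phi_j)\mapsto(cH,c^{-1/2}\phi_j)$ with $c>0$ constant.
\end{thmB}

The proof in \cite{BG} follows \cite{Do}. It minimizes a functional on a complex gauge orbit, using Uhlenbeck's weak compactness theorem \cite{U}. To keep the limit on the orbit, it builds competitors for the functional by induction on the rank, with the help of Harder--Narasimhan and Seshadri filtrations in an enlarged category. A second proof, by Bradlow, Garc\'ia-Prada and Mundet i Riera \cite{BGM}, specializes a general correspondence for principal pairs. That correspondence is proved by the variational method of \cite{B}, which relies on the regularity theorem of Uhlenbeck and Yau \cite{UY} for weakly holomorphic subbundles.

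We use instead the continuity method for
\begin{equation}\label{path}
i\Lambda F_H+\sum_j\phi_j\otimes\phi_j^*+\eps h=(\tau+\eps)\I,
\qquad (\phi_j,\phi_l)_H=\alpha\,\delta_{jl},
\end{equation}
where $h$ is the positive endomorphism comparing $H$ with a fixed metric. Both terms added to the curvature are nonnegative, so the curvature is bounded above. Their $L^1$ norms are known, so the mean value inequality bounds them pointwise, and the curvature is bounded below as well. On a Riemann surface this gives uniformly controlled holomorphic frames, in which Montel's theorem applies. The same argument then proves both closedness for $\eps>0$ and convergence as $\eps\to0$.

Several ideas are borrowed. The continuity method, with $\eps\log h$ in place of $\eps(h-\I)$, is that of \cite{UY}, and the device for starting it comes from L\"ubke and Teleman \cite{LT}. The closest earlier work is that of Wang, Yang and Yau \cite{WYY}, on bundles without sections in any dimension: for $V=0$, equation \eqref{path} is their twisted Hermitian--Einstein equation on the dual bundle. Their proof uses a comparison principle, a $C^1$ estimate, and a construction of destabilizing sheaves adapted from \cite{UY}; none of these is needed here. Passing to a limit bundle that receives a nonzero map from $\E$ is the idea of \cite{Do}, also used in \cite{BG}. Our contribution is to observe that \eqref{path} controls the sections and the curvature together, and that the limit equation itself shows the kernel of this map to be destabilizing.

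Section 2 contains the definitions and three short lemmas. Theorem B is proved in Section 3. We assume only the basic curvature formulas for Hermitian bundles \cite{Ko}, the implicit function theorem, and linear elliptic theory ($L^p$ and Schauder estimates, as in \cite{GT}).

\section{Definitions and basic estimates}

Let $X$ be a compact connected Riemann surface with K\"ahler form $\omega$. We scale $\omega$ to have area $2\pi$ and write $\int u$ for the mean value $\frac1{2\pi}\int_Xu\,\omega$. Then $\deg\E=\int\Tr(i\Lambda F_H)$, where $F_H$ is the curvature of the Chern connection of any metric $H$. We put $(\phi,\psi)_H=\int H(\phi,\psi)$, with norm $\|\cdot\|$, and $\phi\otimes\phi^*$ is the endomorphism $v\mapsto H(v,\phi)\phi$. These conventions give the relation between $\alpha$ and $\tau$ used in \cite{BG}; other normalizations only rescale the constants in \eqref{ove}.

\begin{definition}
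A coherent system $(\E,V)$ has \textbf{type} $(d,r,k)$ if $\deg\E=d$, $\rank\E=r$ and $\dim V=k$. Its \textbf{$\alpha$-slope} is $\mu_\alpha(\E,V)=(d+\alpha k)/r$. It is \textbf{$\alpha$-stable} if
\[
\mu_\alpha(\E',V')<\mu_\alpha(\E,V)
\]
for every nonzero subbundle $\E'\subset\E$ and subspace $V'\subset V\cap H^0(X,\E')$ with $(\E',V')\ne(\E,V)$. It is \textbf{$\alpha$-semistable} if the weak inequalities hold.
\end{definition}

Fix $\alpha>0$ and a coherent system $(\E,V)$ of type $(d,r,k)$, and let $\tau=\mu_\alpha(\E,V)$. The basis can be eliminated from \eqref{ove}.

\begin{definition}
A basis of $V$ is \textbf{$H$-normalized} if $(\phi_j,\phi_l)_H=\alpha\delta_{jl}$. For such a basis put
\[
K(H)=i\Lambda F_H+\sum_j\phi_j\otimes\phi_j^*.
\]
\end{definition}

Two $H$-normalized bases differ by a unitary matrix, so $K(H)$ depends only on $H$. It is $H$-self-adjoint, and
\begin{equation}\label{trace}
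\int\Tr K(H)=d+\alpha k=r\tau.
\end{equation}

We recall the curvature formulas that we need. If $h$ is a positive $H$-self-adjoint endomorphism, $Hh$ denotes the metric $H(h\,\cdot,\cdot)$. Then $h$ is also positive and self-adjoint for $Hh$, and $F_{Hh}=F_H+\dbar(h^{-1}\partial_Hh)$. In a coordinate $z$ with $\omega=i\lambda\,dz\wedge d\bar z$, and in a holomorphic frame with Gram matrix $G$,
\begin{equation}\label{curv}
i\Lambda F_H=-\lambda^{-1}\partial_{\bar z}(G^{-1}\partial_zG).
\end{equation}
For a holomorphic section $\sigma$, and for a holomorphic subbundle $\J$ with orthogonal projection $\pi$, the Bochner and Chern--Weil formulas are
\begin{align}
i\Lambda\dbar\partial|\sigma|^2&=H(i\Lambda F_H\sigma,\sigma)-|\partial_H\sigma|^2,\label{bochner}\\
\deg\J&=\int\Tr(\pi\, i\Lambda F_H)-\|\dbar\pi\|^2.\label{cw}
\end{align}
Finally, on sections of $\End\E$ we have $i\Lambda\dbar\partial_H=\partial_H^*\partial_H$, which differs from $\frac12\nabla^*\nabla$ by a term of order zero.

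The first lemma is the usual convexity property of a moment map. Here it comes down to Bessel's inequality.

\begin{lemma}\label{convex}
For an $H$-self-adjoint endomorphism $s$ of class $C^2$, let $L_Hs=\frac d{dt}\big|_{t=0}K(He^{ts})$. Then
\[
\int\Tr(s\,L_Hs)\ge0.
\]
If $(\E,V)$ is $\alpha$-stable, equality holds only when $s$ is a constant multiple of $\I$.
\end{lemma}

\begin{proof}
An $H$-normalized basis defines a bundle map $\Phi:X\times\C^k\to\E$ with $\int\Phi^*\Phi=\alpha\I_k$. Normalizing the basis again for $He^s$ gives
\begin{equation}\label{Kes}
K(He^s)=i\Lambda F_H+i\Lambda\dbar(e^{-s}\partial_He^s)
+\alpha\,\Phi\Big(\int\Phi^*e^s\Phi\Big)^{-1}\Phi^*e^s,
\end{equation}
where adjoints refer to $H$. With $S=\int\Phi^*s\Phi$, it follows that
\begin{equation}\label{lin}
L_Hs=\partial_H^*\partial_Hs+\Phi\Phi^*s-\alpha^{-1}\Phi S\Phi^*.
\end{equation}
Since $s$ is self-adjoint, $\|\partial_Hs\|=\|\dbar s\|$. Hence
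\[
\int\Tr(s\,L_Hs)=\|\dbar s\|^2+\sum_j\Big(\|s\phi_j\|^2-\alpha^{-1}\sum_l|(s\phi_j,\phi_l)_H|^2\Big).
\]
The $j$th bracket is the squared $L^2$ distance from $s\phi_j$ to $V$. This proves the inequality.

If equality holds, $s$ is holomorphic and $sV\subset V$. The characteristic polynomial of $s$ is then constant on $X$, so the projections onto its eigenspaces are polynomials in $s$ with constant coefficients. If there were more than one eigenvalue, they would split $(\E,V)$ into a direct sum of proper subsystems. A weighted average of the $\alpha$-slopes of the summands would equal $\tau$, contrary to stability.
\end{proof}

The other two lemmas concern arbitrary Hermitian holomorphic bundles on $X$. Their constants depend on the metric only through a curvature bound.

\begin{lemma}\label{mean}
For each $c\ge0$ there is a constant $C$ such that $\sup|\sigma|^2\le C\int|\sigma|^2$ for every holomorphic section $\sigma$ of every Hermitian holomorphic bundle on $X$ with $i\Lambda F\le c\I$.
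\end{lemma}

\begin{proof}
Choose finitely many closed coordinate discs $\{|z|\le1\}$ such that the discs $\{|z|<\frac12\}$ cover $X$. On each, multiply the metric by $e^{\kappa|z|^2}$ with $\kappa=c\max\lambda$. By \eqref{curv} the new metric has $i\Lambda F\le0$, so $e^{\kappa|z|^2}|\sigma|^2$ is subharmonic by \eqref{bochner}. Now apply the mean value inequality on discs of radius $\frac12$.
\end{proof}

The next proof combines two standard devices, the radial gauge and iteration of the Cauchy transform (cf.\ \cite[Chapter 2]{DK}).

\begin{lemma}\label{frames}
Given $r$, $M$ and $x\in X$, there are a coordinate disc $U$ about $x$ and a constant $C$ with the following property. Every Hermitian holomorphic bundle of rank $r$ on $X$ with $|\Lambda F|\le M$ has a holomorphic frame over $U$ whose Gram matrix satisfies
\[
\tfrac14\I\le G\le4\I,\qquad \|G\|_{W^{1,8}(U)}\le C.
\]
\end{lemma}

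\begin{proof}
As $X$ is a Riemann surface, $F=(\Lambda F)\omega$, so the whole curvature is bounded. Fix a closed coordinate disc $\{|z|\le1\}$ centred at $x$. Parallel transport of an orthonormal basis along the rays from $x$ gives a smooth unitary frame. Its connection form $A$ vanishes on radial vectors, and therefore
\[
A_z(v)=\int_0^1F_{tz}(tz,v)\,dt.
\]
In this frame the holomorphic structure is thus $\dbar+\beta\,d\bar z$, where the operator norm of $\beta$ is at most a constant $M'$ depending only on $M$ and the coordinate disc.

Let $T$ be the Cauchy transform on $D_\rho=\{|z|<\rho\}$, that is, convolution with $1/(\pi z)$ of functions extended by zero. It satisfies $\partial_{\bar z}Tw=w$ and $\sup|Tw|\le4\rho\sup|w|$ on $D_\rho$. Fix $\rho<1$ with $4\rho M'\le\frac13$. The Neumann series solves the matrix equation
\[
u=\I-T(\beta u)
\]
on $D_\rho$, with $|u-\I|\le\frac12$. Then $\partial_{\bar z}u+\beta u=0$, so $u$ is smooth and its columns form a holomorphic frame. Since $u$ and $\partial_{\bar z}u$ are uniformly bounded, the interior $L^8$ estimate for $\partial_{\bar z}$ bounds $u$ in $W^{1,8}(D_{\rho/2})$. Take $U=D_{\rho/2}$; the Gram matrix is $G=u^*u$.
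\end{proof}

\section{Proof of the main result}

In terms of the operator $K$, Theorem B is the following statement.

\begin{theorem}\label{main}
If $(\E,V)$ is $\alpha$-stable, there is a smooth metric $H$ with $K(H)=\tau\I$, and it is unique up to a constant factor.
\end{theorem}

For a reference metric $H_0$ and $\eps\ge0$, equation \eqref{path} becomes
\begin{equation}\tag{$*_\eps$}
K(H)+\eps h=(\tau+\eps)\I,\qquad H=H_0h.
\end{equation}
We choose $H_0$ so that one of these equations is solved from the start. Take any smooth metric $H'$, and take $\eps_0>0$ so large that
\[
h'=\I-\eps_0^{-1}\big(K(H')-\tau\I\big)
\]
is positive. With $H_0=H'(h')^{-1}$, the metric $H'=H_0h'$ solves $(*_{\eps_0})$. From now on $H_0$ and $\eps_0$ are fixed.

We also need the local form of $(*_\eps)$. Let $\theta:\E|_U\to U\times\C^r$ be a holomorphic trivialization over a coordinate disc, and let $G$ be the Gram matrix of $H$. Write $\dagger$ for adjoints with respect to $H_0$ and the standard metric on $\C^r$, so that $h=\theta^\dagger G\theta$. By \eqref{curv}, equation $(*_\eps)$ reads
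\begin{equation}\label{local}
\begin{gathered}
G_{z\bar z}=G_{\bar z}G^{-1}G_z+\lambda\big(GPG-(\tau+\eps)G\big),\\
P=\sum_j(\theta\phi_j)(\theta\phi_j)^\dagger+\eps\,\theta\theta^\dagger,
\end{gathered}
\end{equation}
where $\phi_1,\dots,\phi_k$ is an $H$-normalized basis.

The existence proof has three steps:
\begin{enumerate}
\item a solution for some $\eps>0$ gives solutions for all nearby $\eps$;
\item a sequence of solutions with $\eps_n\to\eps\ge0$ has a limit on a coherent system $(\E_\infty,V_\infty)$, which receives a nonzero map from $(\E,V)$;
\item if $(\E,V)$ is $\alpha$-stable, this map is an isomorphism.
\end{enumerate}

\subsection*{Step 1: Continuation of solutions}

\begin{proposition}\label{open}
The set of $\eps>0$ for which $(*_\eps)$ has a smooth solution is open.
\end{proposition}

\begin{proof}
Let $H=H_0h$ solve $(*_\eps)$, and let $\mathcal B^m$ be the real Banach space of $H$-self-adjoint endomorphisms of H\"older class $C^{m,1/2}$. Put
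\[
\Psi(s,t)=e^{s/2}\big[K(He^s)+t\,he^s-(\tau+t)\I\big]e^{-s/2}.
\]
The bracket is self-adjoint for $He^s$, so $\Psi(s,t)$ is self-adjoint for $H$. By \eqref{Kes}, $\Psi$ is a smooth map $\mathcal B^2\times\mathbb R\to\mathcal B^0$. It vanishes exactly when $He^s$ solves $(*_t)$. Since the bracket vanishes at $(0,\eps)$, the derivative in $s$ at that point is
\[
Ds=L_Hs+\eps hs.
\]
By \eqref{lin}, $D$ differs from the isomorphism $\frac12\nabla^*\nabla+1:\mathcal B^2\to\mathcal B^0$ by an operator which is bounded on $\mathcal B^0$, and hence compact from $\mathcal B^2$ to $\mathcal B^0$. So $D$ is Fredholm of index zero. It is injective, because Lemma \ref{convex} gives
\[
\int\Tr(s\,Ds)\ge\eps\int\Tr(shs)>0\qquad\text{for }s\neq0.
\]
The implicit function theorem now solves $(*_t)$ in $C^{2,1/2}$ for $t$ near $\eps$. These solutions are smooth by Schauder theory applied to \eqref{local}, in which $P$ is smooth.
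\end{proof}

\subsection*{Step 2: Convergence of a sequence of solutions}

\begin{lemma}\label{bounds}
Let $H=H_0h$ be a smooth solution of $(*_\eps)$ with $0<\eps\le\eps_0$, and let $\phi_1,\dots,\phi_k$ be an $H$-normalized basis. Then $\int\Tr h=r$, and the functions $|\phi_j|_H$, $\Tr h$ and $|\Lambda F_H|_H$ are bounded by a constant independent of $\eps$ and $H$.
\end{lemma}

\begin{proof}
Integrating the trace of $(*_\eps)$ and using \eqref{trace} gives $\int\Tr h=r$. The equation also gives
\begin{equation}\label{upper}
i\Lambda F_H=(\tau+\eps)\I-\sum_j\phi_j\otimes\phi_j^*-\eps h\le(|\tau|+\eps_0)\I.
\end{equation}
As $\|\phi_j\|^2=\alpha$, Lemma \ref{mean} bounds $|\phi_j|_H$.

The curvature of the Hermitian bundle $\Hom\big((\E,H_0),(\E,H)\big)$ is $\sigma\mapsto F_H\sigma-\sigma F_{H_0}$. So this bundle satisfies the hypothesis of Lemma \ref{mean}, with $c=|\tau|+\eps_0+\sup|\Lambda F_{H_0}|_{H_0}$. The identity map is a holomorphic section of it, with squared norm $\Tr h$. Hence $\Tr h$ is bounded.

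Finally, $h$ is positive and $H$-self-adjoint, so $|h|_H\le\Tr h$. The equality in \eqref{upper} now bounds $|\Lambda F_H|_H$.
\end{proof}

We have no positive lower bound for $h$, so a sequence of solutions might degenerate on $\E$. In the frames of Lemma \ref{frames}, however, it cannot degenerate.

\begin{proposition}\label{limit}
Suppose that $(*_{\eps_n})$ has a smooth solution $H_n=H_0h_n$ for each $n\geq1$, where $0<\eps_n\le\eps_0$ and $\eps_n\to\eps\geq 0$. Then there are a coherent system $(\E_\infty,V_\infty)$ of type $(d,r,k)$, a smooth metric $H_\infty$ on $\E_\infty$, an $H_\infty$-normalized basis $\psi_1,\dots,\psi_k$ of $V_\infty$, and a holomorphic map $f:\E\to\E_\infty$ with $f(V)\subset V_\infty$, such that
\begin{equation}\label{limeq}
i\Lambda F_{H_\infty}+\sum_j\psi_j\otimes\psi_j^*+\eps ff^*=(\tau+\eps)\I,
\qquad\int\Tr(ff^*)=r.
\end{equation}
Here $f^*$ is the adjoint with respect to $H_0$ and $H_\infty$.
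\end{proposition}

\begin{proof}
Choose $H_n$-normalized bases $\phi^n_1,\dots,\phi^n_k$. By Lemmas \ref{bounds} and \ref{frames}, there are a finite cover of $X$ by discs $U_a$, independent of $n$, and holomorphic trivializations $\theta^n_a$ of $\E|_{U_a}$, in which the Gram matrices $G^n_a$ of $H_n$ satisfy $\frac14\I\le G_a^n\le4\I$ and are bounded in $W^{1,8}(U_a)$. For every vector $v\in\E|_{U_a}$ we have
\[
\tfrac12|\theta^n_av|\le|v|_{H_n}\le2|\theta^n_av|,
\qquad |v|_{H_n}^2\le(\Tr h_n)\,|v|_{H_0}^2.
\]
Together with Lemma \ref{bounds}, this shows that the holomorphic objects
\[
g^n_{ab}=\theta^n_a(\theta^n_b)^{-1},\qquad \theta^n_a\phi^n_j,\qquad \theta^n_a
\]
are uniformly bounded, the last with respect to $H_0$. By Montel's theorem we may pass to a subsequence along which they all converge, with all derivatives, on compact subsets of their domains.

The relations $g^n_{aa}=\I$, $g^n_{ab}g^n_{bc}=g^n_{ac}$ and $g^n_{ab}\theta^n_b=\theta^n_a$ persist in the limit, as do the corresponding relations for $\theta^n_a\phi^n_j$. So the three limits define, respectively, a holomorphic bundle $\E_\infty$ of rank $r$, holomorphic sections $\psi_j$ of $\E_\infty$, and a holomorphic map $f:\E\to\E_\infty$.

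Each $G^n_a$ satisfies \eqref{local}, and the coefficients $P$ converge with all derivatives on compact subsets of $U_a$. The $W^{1,8}$ bound shows that the right side of \eqref{local} is bounded in $L^4$. Hence $G^n_a$ is locally bounded in $W^{2,4}\subset C^{1,1/2}$. A local bound in $C^{m,1/2}$ with $m\geq1$ bounds the right side in $C^{m-1,1/2}$, and so gives a local bound in $C^{m+1,1/2}$ by the Schauder estimate. Along a further subsequence, the $G^n_a$ therefore converge smoothly on compact subsets. Their limits are at least $\frac14\I$ and are compatible with the limiting transition functions. They define a smooth metric $H_\infty$ on $\E_\infty$.

The limit of \eqref{local} is the first equation in \eqref{limeq}. Moreover $h_n=(\theta^n_a)^\dagger G^n_a\theta^n_a$ tends uniformly to $f^*f$, so $\int\Tr h_n=r$ gives the second. Likewise we may pass to the limit in
\[
\int\Tr(i\Lambda F_{H_n})=d,\qquad(\phi^n_j,\phi^n_l)_{H_n}=\alpha\delta_{jl},
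\]
because the integrands converge uniformly on $X$. Thus $\deg\E_\infty=d$, and the $\psi_j$ are an $H_\infty$-normalized basis of a $k$-dimensional space $V_\infty$. Finally, each $\phi\in V$ satisfies
\[
\theta^n_a\phi=\alpha^{-1}\sum_j(\phi,\phi^n_j)_{H_n}\,\theta^n_a\phi^n_j.
\]
In the limit, $f\phi=\alpha^{-1}\sum_j(f\phi,\psi_j)_{H_\infty}\psi_j\in V_\infty$.
\end{proof}

\subsection*{Step 3: The limit is the original coherent system}

\begin{proposition}\label{iso}
If $(\E,V)$ is $\alpha$-stable, the map $f$ of Proposition \ref{limit} is an isomorphism of coherent systems, and the pull-back of $H_\infty$ solves $(*_\eps)$.
\end{proposition}

\begin{proof}
By \eqref{limeq}, $f\ne0$. Let $q\ge1$ be its generic rank. Torsion-free coherent sheaves on $X$ are locally free, so the kernel sheaf $\N$ of $f$ is a subbundle of $\E$ of rank $r-q$, and the saturation $\J$ of the image is a subbundle of $\E_\infty$ of rank $q$. The induced map $\E/\N\to\J$ has a determinant which is not identically zero, so $\deg\J\ge d-\deg\N$.

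Let $m=\dim f(V)$. Then $W=V\cap H^0(X,\N)$ has dimension $k-m$. After a unitary change of basis we may assume that $\psi_1,\dots,\psi_m$ span $f(V)$. The orthogonal projection $\pi$ onto $\J$ fixes these $m$ sections, and $\pi f=f$. Hence \eqref{cw} and \eqref{limeq} give
\begin{align*}
d-\deg\N\le\deg\J&\le\int\Tr(\pi\,i\Lambda F_{H_\infty})\\
&=q(\tau+\eps)-\sum_j\|\pi\psi_j\|^2-\eps r\\
&\le q(\tau+\eps)-\alpha m-\eps r.
\end{align*}
Substituting $d=r\tau-\alpha k$, we obtain
\begin{equation}\label{destab}
\deg\N+\alpha\dim W\ge(r-q)(\tau+\eps).
\end{equation}
If $q<r$, then $(\N,W)$ is a proper subsystem of $\alpha$-slope at least $\tau$, contrary to stability. So $q=r$.

Now $\det f$ is a nonzero holomorphic section of a line bundle of degree zero, and so vanishes nowhere. Thus $f$ is an isomorphism, and $f(V)=V_\infty$ by dimension. The pull-back of $H_\infty$ is $H_0h$ with $h=f^*f$. Since $f^{-1}(ff^*)f=h$, conjugating \eqref{limeq} by $f$ gives $(*_\eps)$.
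\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the set of $\eps\in(0,\eps_0]$ for which $(*_\eps)$ has a smooth solution. It contains $\eps_0$; let $\bar\eps\geq0$ be its infimum. By Propositions \ref{limit} and \ref{iso}, $(*_{\bar\eps})$ has a smooth solution. If $\bar\eps$ were positive, Proposition \ref{open} would give solutions for smaller positive values. So $\bar\eps=0$, and we have solved $K(H)=\tau\I$.

For uniqueness, write a second solution as $He^s$ with $s$ self-adjoint for $H$. Then $s$ is self-adjoint for every $He^{ts}$. The real function
\[
t\longmapsto\int\Tr\big(s\,K(He^{ts})\big)
\]
takes the same value at $0$ and $1$, so its derivative $\int\Tr(s\,L_{He^{ts}}s)$ vanishes for some $t$. By Lemma \ref{convex}, $s$ is a constant multiple of $\I$.
\end{proof}

The solutions of \eqref{ove} are exactly the metrics with $K(H)=\tau\I$, together with their normalized bases. This completes the proof of Theorem B.

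\begin{remark}
The case $k=0$ is allowed throughout, so the argument proves the Narasimhan--Seshadri theorem in the form of \cite{Do} along the way. Note also that Steps 1 and 2 do not use stability, and that for $\eps>0$ semistability is enough to exclude $q<r$ in \eqref{destab}. An $\alpha$-semistable coherent system therefore admits solutions of $(*_\eps)$ for arbitrarily small $\eps>0$. By Lemma \ref{bounds} they satisfy $\sup|K(H)-\tau\I|_H\le C\eps$, and so are approximate solutions of the orthonormal vortex equations.
\end{remark}

\end{document}
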